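\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\FF}{\boldsymbol{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\bN}{\boldsymbol{N}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\bT}{\boldsymbol{T}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem*{mainthm}{Theorem 1}
\newtheorem*{upt}{Uniform position theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The Severi problem for Hirzebruch surfaces: a short proof]
{A short solution of the Severi problem\\ for Hirzebruch surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the irreducible nodal curves of fixed class and
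genus on a complex Hirzebruch surface form an irreducible variety.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\setcounter{section}{-1}

\section{Introduction}

Severi \cite{Sev} claimed that the irreducible nodal plane curves of fixed
degree and genus form an irreducible family. The difficult point is that every
component of this family degenerates to a union of general lines, and this
was first established by Harris \cite{Ha}. The analogous statement for
Hirzebruch surfaces appears in the preprint of Shevchishin \cite{Sh}.
Tyomkin \cite{Ty}, who regards the argument there as incomplete, proved it
along the lines of \cite{Ha-Mo}. Tropical proofs, which cover further toric
surfaces and positive characteristic, were later found by Christ, He and
Tyomkin \cite{CHT-1,CHT-2}.

We work over $\cc$. Let $\FF_k\to\pp^1$, $k\geq0$, be the Hirzebruch surface
with fiber $F$ and disjoint sections $C_0$, $C_\infty$ of self-intersection
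$k$, $-k$. Fix $d\geq1$ and $f\geq0$, with $f\geq1$ if $k=0$. The class
$L=dC_0+fF$ has arithmetic genus $g_{\max}=\frac{kd(d-1)}2+(d-1)(f-1)$. For
$0\leq g\leq g_{\max}$ write $\MM^\circ_g\subset|L|$ for the set of
irreducible nodal curves of geometric genus $g$, and
$\MM_g=\MM(\FF_k,d,f,g)$ for its closure.

\begin{mainthm}
For all $k,d,f,g$ as above, $\MM(\FF_k,d,f,g)$ is non-empty and irreducible.
\end{mainthm}

As in \cite{Sh} and \cite{Ty}, this is deduced from a degeneration statement.

\begin{thm}\label{thm:deg}
Every irreducible component of $\MM_g$ contains a nodal curve $C^\times$
made up of $d$ sections of class $C_0$ and $f$ fibers.
\end{thm}

We view the curves as $d$-sheeted coverings of $\pp^1$ and use induction on
the number of ramification points. This number drops in codimension one as
soon as two ramification points come together at a place where the covering
has only two sheets. It is enough to find \emph{one} such place on \emph{one}
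limit curve, however singular that curve may be elsewhere. We find it on a
limit containing a section, by comparing a dimension count with the argument
principle. To pass to Theorem~1, we observe that the nodes of a rational curve
on $\FF_k$ are the points of a hyperplane section of an irreducible auxiliary
curve, so that their monodromy is the full symmetric group.

The closest earlier proof is Tyomkin's, and several ideas below are borrowed.
The overall plan is that of Severi and Harris. Splitting off a section and
controlling the limit by a dimension count is the method of
\cite{Ca-Ha,Ha-Mo,Va,Ty}, and Lemma~\ref{lem:dim} is a form of Zariski's bound
\cite{Za} in the logarithmic version of \cite{Ca-Ha}. The contracting
$\cc^*$-action and the use of the Riemann--Hurwitz formula for the ruling come
from \cite{Sh}. Degeneration by collision of branch points is familiar from
Hurwitz spaces, see \cite{Ful}.

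The simplification lies in the steps that are no longer needed. In \cite{Ty}
one shows that families of maximal dimension, with or without tangency
conditions, are generically nodal; one describes the entire limit curve by
semistable reduction, excluding multiple components and $C_\infty$; one passes
from this limit, which may have tacnodes, to a nodal curve; and one solves a
combinatorial problem about the nodes of $C^\times$. We use no nodality
theorem, semistable reduction, or deformation theory of tacnodes, and our
combinatorics is the choice of a spanning tree. Nor do we use any result of
\cite{Sh}, tropical geometry, or the monodromy theorem \cite{La} on which
\cite{CHT-1} relies. Beyond basic algebraic geometry, the only result quoted
without proof is the uniform position theorem, stated in
\S\ref{sec:rational}.

\tableofcontents

\section{Degeneration of curves on Hirzebruch surfaces}

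\subsection{Spaces of curves and their ramification}\label{sec:setup}
Put $n=kd+f\geq1$. Choose a fiber $F_\infty$ and coordinates $(z,w)$ on
$\FF_k\setminus(C_\infty\cup F_\infty)=\cc^2$ such that $z$ is the ruling and
$(1/z,\,w/z^k)$ are coordinates along $F_\infty\setminus C_\infty$. The curves
of $|L|$ are given by the polynomials
\[
P(z,w)=\sum_{i=0}^d a_i(z)\,w^{d-i},\qquad \deg a_i\leq f+ki.
\]
Give $z$ weight $1$ and $w$ weight $k$. Fix distinct
$\alpha_1,\dots,\alpha_d\in\cc$, and let $A$ be the affine space of those $P$
whose part of top weight $n$ is
\[
P^*=z^f\prod_{i=1}^d(w-\alpha_iz^k).
\]
Thus $A$ consists of the curves which pass through $d$ given points of
$F_\infty$ and do not contain $F_\infty$. It is open in a linear subspace of
$|L|$ of codimension $d$. The group $\cc^*$ acts on $\FF_k$ by
$(z,w)\mapsto(\lambda z,\lambda^kw)$, and on $A$ by
$P\mapsto\lambda^nP(z/\lambda,w/\lambda^k)$.

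\begin{defi}
A \emph{cone} is a closed irreducible $\cc^*$-invariant subvariety of $A$.
\end{defi}

Letting $\lambda\to0$, we see that every cone contains $P^*$.

A curve $P\in A$ may contain fibers, even multiple ones. Its other components
are reduced and different from $C_\infty$, as one sees by intersecting with
$F_\infty$. Let $\Sigma_P$ be the normalization of their union. It is a
compact Riemann surface, possibly disconnected, and $z:\Sigma_P\to\pp^1$ has
degree $d$. Over $\infty$ lie $d$ points $\infty_i$, near which
$w=\alpha_iz^k+O(z^{k-1})$. Denote the total ramification of $z$ by
$2\beta(P)$, so that the topological Euler characteristic is
\[
\chi(\Sigma_P)=2d-2\beta(P).
\]

By generic smoothness, every irreducible subvariety $Y\subset A$ has a smooth
dense Zariski open subset $Y^\circ$ over which the $\Sigma_P$ form a smooth
proper family, and over which the ramification points of $z$ and the isolated
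zeros and poles of $w$ move holomorphically with constant multiplicities. In
particular, $\beta$ is a constructible function. We write $\beta(Y)$ for its
value on $Y^\circ$.

To compare $\Sigma_{P_0}$ with nearby surfaces, choose finitely many disjoint
closed discs in the $z$-plane whose centers include all $z$ for which
$P_0(z,\cdot)$ does not have exactly $d$ distinct roots. We are free to add
centers and to shrink the discs. Over the discs, $\Sigma_{P_0}$ is a disjoint
union of discs, one around each point lying over a center. Over the rest of
$\pp^1$, boundary circles included, $\Sigma_{P_0}$ is unramified, and
continuity of roots identifies it there with $\Sigma_P$ for all $P\in A$
sufficiently close to $P_0$.

\begin{defi}
A \emph{piece} of such a $\Sigma_P$ is a connected component $S$ of the
preimage of one of the chosen discs. Its genus is denoted by $g_S$ and the
number of its boundary circles by $r_S$.
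\end{defi}

\begin{lem}\label{lem:euler}
We have $\beta(P)-\beta(P_0)=\sum_S(g_S+r_S-1)$. Each summand is non-negative,
and vanishes only if $S$ is a disc.
\end{lem}

\begin{proof}
One obtains $\Sigma_{P_0}$ from $\Sigma_P$ by replacing each $S$ with $r_S$
discs. This increases $\chi$ by $r_S-(2-2g_S-r_S)=2(g_S+r_S-1)$.
\end{proof}

\subsection{Collision of two ramification points}
We say that $P_0$ is \emph{two-sheeted} at $p=(z_0,w_0)\in\cc^2$ if $w_0$ is a
root of $P_0(z_0,\cdot)$ of multiplicity exactly $2$. In this case there is a
bidisc $\Delta\times\Delta'$ around $p$ such that $P(z,\cdot)$ has exactly two
roots in $\Delta'$, counted with multiplicity, for all $z\in\Delta$ and all
$P$ near $P_0$. The part of $\Sigma_P$ mapped to the bidisc is then a branched
double covering of $\Delta$.

\begin{lem}\label{lem:collide}
Let $V$ be a cone and let $P_0\in V$ be two-sheeted at $p$. Suppose that, for
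some sequence $P_\nu\in V^\circ$ tending to $P_0$, each $\Sigma_{P_\nu}$ has two
distinct ramification points whose images in $\FF_k$ tend to $p$. Then $V$
contains a cone $V'$ with $\dim V'=\dim V-1$ and $\beta(V')<\beta(V)$.
\end{lem}

\begin{proof}
Let $W^\circ\subset V^\circ\times\FF_k\times\FF_k$ be the set of triples
$(P,x,y)$ such that $x,y$ are the images of two distinct ramification points
of $\Sigma_P$. Its closure $W$ in $V\times\FF_k\times\FF_k$ has pure dimension
$\dim V$ and contains $(P_0,p,p)$. In a small neighborhood of this point, the
single equation $z(x)=z(y)$ defines a set $W'\subset W$ of dimension at least
$\dim V-1$. The projection $W'\to V$ has finite fibers, because $x$ and $y$
are among the finitely many solutions of $P=\partial_wP=0$ in the bidisc.

Let $(P_1,x_1,y_1)\in W'$. Choose discs for $P_1$ as in \S\ref{sec:setup}, one
of them centered at $z(x_1)=z(y_1)$ and contained in $\Delta$. If
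$(P,x,y)\in W^\circ$ is close enough to $(P_1,x_1,y_1)$, then the double
covering of this disc has at least two ramification points. It is therefore a
piece of $\Sigma_P$ with $\chi\leq0$, and Lemma~\ref{lem:euler} gives
$\beta(P_1)<\beta(P)=\beta(V)$.

So the $\cc^*$-invariant constructible set $\{P\in V:\beta(P)<\beta(V)\}$ has
dimension $\dim V-1$. Take for $V'$ a component of its closure of this
dimension. It is invariant since $\cc^*$ is connected.
\end{proof}

\subsection{Families of curves containing a section}
In this subsection $d\geq2$ and $\alpha_1=0$, and a non-zero polynomial $Q(z)$
is fixed. If $P\in A$ is divisible by $w$, then
$\Sigma_P=\Lambda\sqcup\Sigma'_P$, where $\Lambda\ni\infty_1$ is the section
$w=0$. A zero $q\in\Sigma'_P$ of the function $w$ is called \emph{free} if
$z(q)$ is neither $\infty$ nor a root of $Q$.

\begin{lem}\label{lem:dim}
Let $Y\subset A$ be an irreducible variety of polynomials divisible by $w$,
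whose generic member has $m$ distinct free zeros. Then
\[
\dim Y\leq f+\beta(Y)+m.
\]
If equality holds, then a generic $P\in Y$ is two-sheeted at $(z(q),0)$ for
every free zero $q$.
\end{lem}

\begin{proof}
We work near a generic $P\in Y$ and write $P=v(z)\,w\,R(z,w)$, where $v$ is
monic of degree $j$ and the curve $R=0$ contains no fiber. By genericity $j$
is constant and $v,R$ vary holomorphically. The curve $R=0$ has intersection
number $f-j$ with $C_\infty$, so $w$ has at most $f-j$ poles on
$\Sigma'=\Sigma'_P$ with $z\neq\infty$. Let $D$ be the reduced divisor formed
by these poles, the free zeros, and $\infty_2,\dots,\infty_d$, and let $K$ be
the canonical class of $\Sigma'$. As $D$ meets every component of $\Sigma'$,
the Riemann--Roch theorem gives
\begin{equation}\label{eq:RR}
h^0(K+D)=\deg D-\tfrac12\chi(\Sigma')=\deg D-(d-1)+\beta(Y)
\leq f-j+m+\beta(Y).
\end{equation}

Take a tangent vector $\dot P\in T_PY$. Let dots denote derivatives along it,
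with a local coordinate $t$ on the surfaces of the family held fixed, and put
\[
\omega=\frac{\dot w\,dz-\dot z\,dw}{w}.
\]
A different choice of $t$ adds to $(\dot z,\dot w)$ a multiple of
$(\partial_tz,\partial_tw)$, so $\omega$ is a well-defined meromorphic form on
$\Sigma'$. It is holomorphic wherever $z\neq\infty$ and $w\neq0,\infty$. At
$\infty_i$ take $t=1/z$. Since $\alpha_i\neq0$ is fixed,
$\omega=(\dot w/w)\,dz=O(1/z)\,dz$ has at most a simple pole. At a zero or pole
$q$ of $w$ with $z(q)\neq\infty$, choose $t$ so that $w=t^\mu$ throughout the
family, where $\mu\neq0$. Then
\begin{equation}\label{eq:local}
\omega=-\mu\,\dot z\,\frac{dt}{t}.
\end{equation}
So the pole is at most simple, and the residue is $-\mu$ times the velocity of
$z(q)$. At a zero which is not free this velocity vanishes, since $z(q)$
remains a root of $Q$. We obtain a linear map
\begin{equation}\label{eq:map}
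T_PY\longrightarrow H^0(K+D)\oplus\cc[z]_{\deg<j},\qquad
\dot P\longmapsto(\omega,\dot v).
\end{equation}
Suppose that $\omega=0$. Taking $t=z$ at unramified points we get $\dot w=0$,
and differentiating $R(z,w)=0$ we find that $\dot R$ vanishes on the reduced
curve $R=0$. Thus $R$ divides $\dot R$. But $\dot R$ has smaller weight than
$R$, whose top part is fixed, so $\dot R=0$. Hence \eqref{eq:map} is
injective, and \eqref{eq:RR} gives the required inequality.

If equality holds, then \eqref{eq:map} is surjective. Let $q$ be a free zero.
We exclude three coincidences. Since $P$ is generic, each of them would
persist near $P$ in $Y$, and so could be differentiated.

(a) \emph{$v(z(q))=0$.} Then $j\geq1$, and $\omega=0$ implies
$\dot v(z(q))=0$. So $(0,1)$ is not in the image of \eqref{eq:map}.

(b) \emph{$z(q')=z(q)$ for another zero $q'\in\Sigma'$ of $w$.} By
\eqref{eq:local}, $\omega$ has a pole at $q$ only if it has one at $q'$. But
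$H^0(K+D)$ contains a form whose poles are exactly $q$ and a point $\infty_i$
on the same component.

(c) \emph{$z$ is ramified at $q$.} Then $z=z(q)+O(t^2)$ throughout the family,
so $\omega=(c/t+O(t))\,dt$ for some constant $c$. Thus every form in
$H^0(K+D-q)$ vanishes at $q$. But the component containing $q$ has degree at
least $2$ over $\pp^1$, and so contains two of the $\infty_i$. The degree of
$K+D-q$ on it is therefore at least twice its genus, and there are no base
points.

By (b) and (c), $0$ is a simple root of $R(z(q),\cdot)$. By (a), it is then a
root of $P(z(q),\cdot)$ of multiplicity exactly $2$.
\end{proof}

\subsection{Degeneration into sections and fibers}
The following is the inductive step.

\begin{prop}\label{prop:step}
Let $V$ be a cone with $\beta(V)>0$ and $\dim V\geq n+f+\beta(V)$. Then $V$
contains a cone $V'$ with $\dim V'=\dim V-1$ and $\beta(V')<\beta(V)$.
\end{prop}

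\begin{proof}
The distribution of the points $\infty_i$ among the components of $\Sigma_P$
is constant on $V^\circ$. As $\beta(V)>0$, one of them, say $\infty_1$, lies on
a component of degree at least $2$. The change of coordinate
$w\mapsto w-\alpha_1z^k$ commutes with the $\cc^*$-action, so we may assume
that $\alpha_1=0$. Then $P(z,0)$ has degree less than $n$. It is non-zero for
$P\in V^\circ$ by the choice of $\infty_1$, and it is zero for $P=P^*\in V$.

Let $\widehat V\subset V\times\pp^{n-1}$ be the closure of the graph of the map
$P\mapsto[P(z,0)]$ on $V^\circ$. It projects onto $V$, so it contains a point
$(P^*,[Q])$. Near this point, the locus in $\widehat V$ where the second
coordinate equals $[Q]$ is given by $n-1$ equations. On that locus $P(z,0)$ is
a scalar multiple of $Q$, so one more equation makes it vanish. Let
$Y\times\{[Q]\}$ be a component of the resulting set through $(P^*,[Q])$. Then
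$Y$ consists of polynomials divisible by $w$, and
\begin{equation}\label{eq:lower}
\dim Y\geq\dim V-n\geq f+\beta(V).
\end{equation}

Fix a generic $P_0\in Y$, and let $m$ be the number of its free zeros with
respect to $Q$. By the definition of $\widehat V$ there are $P_\nu\in V^\circ$
with $P_\nu\to P_0$ and $[P_\nu(z,0)]\to[Q]$. Choose discs for $P_0$ whose
centers include the roots of $Q$ and the projections of the free zeros. Call a
boundary circle of a piece of $\Sigma_{P_\nu}$ \emph{free} if the corresponding
circle on $\Sigma_{P_0}$ surrounds a free zero. There are $m$ free circles. We
claim that, for large $\nu$,
\begin{equation}\label{eq:claim}
\text{\emph{every piece of $\Sigma_{P_\nu}$ has a boundary circle which is not
free.}}
\end{equation}
Indeed, let $S$ be a piece with a free circle. The disc under $S$ contains no
root of $Q$, hence no root of $P_\nu(z,0)$. So $w$ has no zero on $S$, and by
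the argument principle its total winding number along $\partial S$ is at most
$0$. On the other hand, its winding number along a free circle is positive,
because this is so on $\Sigma_{P_0}$. This proves \eqref{eq:claim}.

It follows that $\sum_S(r_S-1)\geq m$, and so $\beta(V)\geq\beta(Y)+m$ by
Lemma~\ref{lem:euler}. Together with \eqref{eq:lower} and Lemma~\ref{lem:dim}
this yields
\[
f+\beta(V)\ \leq\ \dim Y\ \leq\ f+\beta(Y)+m\ \leq\ f+\beta(V),
\]
so equality holds throughout.

If $m=0$, then $\beta(V)=\beta(Y)$ and all pieces are discs. The part of
$\Lambda$ lying outside the chosen discs, with the adjacent pieces attached,
is then a component of $\Sigma_{P_\nu}$ of degree $1$ containing $\infty_1$.
This contradicts the choice of $\infty_1$. Hence there is a free zero $q$, and
by Lemma~\ref{lem:dim} the curve $P_0$ is two-sheeted at $p=(z(q),0)$.

Take the disc around $z(q)$ small, and consider its double covering by the
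part of $\Sigma_{P_\nu}$ near $p$. This covering has two boundary circles: one
comes from $\Lambda$, and the other is the free circle around $q$. By
\eqref{eq:claim} it is connected. So it has $\chi\leq0$, and therefore at
least two ramification points. Since the disc can be taken arbitrarily small,
Lemma~\ref{lem:collide} applies.
\end{proof}

\begin{thm}\label{thm:cone}
A cone $V$ with $\dim V\geq n+f+\beta(V)$ contains all the polynomials
\begin{equation}\label{eq:cross}
\prod_{l=1}^f(z-z_l)\cdot\prod_{i=1}^d\bigl(w-p_i(z)\bigr),
\qquad z_l\in\cc,\quad \deg(p_i-\alpha_iz^k)<k.
\end{equation}
\end{thm}

\begin{proof}
The cone $V'$ of Proposition~\ref{prop:step} satisfies the same dimension
inequality, so by induction we may assume that $\beta(V)=0$. For generic
$P\in V$ the covering $\Sigma_P\to\pp^1$ is then unramified, hence trivial, and
the roots of $P$ are rational functions of $z$. By Gauss's lemma
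\[
P=\prod_{i=1}^d\bigl(u_i(z)\,w-v_i(z)\bigr),
\]
where $u_i$ is monic of some degree $f_i$, $\sum f_i=f$, and
$\deg(v_i-\alpha_iz^{f_i+k})<f_i+k$. We do not require $u_i$ and $v_i$ to be
coprime. For each of the finitely many choices of $(f_i)$, such products are
parameterized by an affine space of dimension $\sum(2f_i+k)=n+f$. As $V$ is
irreducible of dimension at least $n+f$, it is the closure of the image of one
of these spaces. Taking $v_i=u_ip_i$, we obtain all the polynomials
\eqref{eq:cross}.
\end{proof}

\section{Severi problem for Hirzebruch surfaces}

\subsection{Varieties of nodal curves}\label{sec:nodal}
We recall the classical fact that nodes can be smoothed independently.

\begin{lem}\label{lem:smooth}
Let $C\in|L|$ be a nodal curve not containing $C_\infty$, and $\bN$ its set of
nodes. There are functions $\tau_x$, $x\in\bN$, forming part of a system of
local coordinates on $|L|$ centered at $C$, such that a nearby curve has one
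node near $x$ if $\tau_x=0$ and is smooth near $x$ otherwise.
\end{lem}

\begin{proof}
Let $\tau_x$ be the value of a local equation of the varying curve at its
unique critical point near $x$. The tangent space to $|L|$ at $C$ is
$H^0(C,L)$, since $H^1(\FF_k,\mathcal O)=0$, and $d\tau_x$ is evaluation at
$x$. So it suffices to show that the sheaf of sections of $L|_C$ vanishing on
$\bN$ has no $H^1$. By adjunction this sheaf is
$\pi_*\mathcal O(K_{\widetilde C}-\pi^*K_{\FF_k})$, where
$\pi:\widetilde C\to C$ is the normalization. Its $H^1$ vanishes because
$-K_{\FF_k}=C_0+C_\infty+2F$ has positive degree on every component of $C$.
\end{proof}

For $\bS\subset\bN$ let $B(C,\bS)$ be the smooth germ given by $\tau_x=0$ for
all $x\notin\bS$. Call a member \emph{general} if $\tau_x\neq0$ for all
$x\in\bS$. The normalization of a general member is obtained from
$\widetilde C$ by inserting a tube for each node of $\bS$. So this member is
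irreducible exactly when the nodes of $\bS$ connect all components of $C$.

Taking $C\in\MM_g^\circ$ and $\bS=\varnothing$, we see that $\MM^\circ_g$ is
locally closed and smooth, of pure dimension
\begin{equation}\label{eq:dim}
\dim|L|-(g_{\max}-g)=n+f+2d+g-1.
\end{equation}
For any $C$ as in the lemma, call $B(C,\bS)$ a \emph{branch of $\MM_g$} if its
general member is irreducible of genus $g$. A branch has dimension
\eqref{eq:dim}, so it lies in exactly one irreducible component of $\MM_g$.
Near $C$ the variety $\MM_g$ is the union of its branches, so every component
passing through $C$ contains one of them.

\begin{proof}[Proof of Theorem~\ref{thm:deg}]
Let $M$ be a component of $\MM_g$ and $C\in M\cap\MM_g^\circ$. Choose a fiber
$F_\infty$ meeting $C$ in $d$ distinct points outside $C_\infty$, and use
these points to define $A$. Let $V$ be a component of $M\cap A$ through $C$.
The connected group $\cc^*$ preserves $M$, and hence $V$, so $V$ is a cone. Its
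generic member lies in $\MM_g^\circ$, whence $\beta(V)=d+g-1$. By
\eqref{eq:dim},
\[
\dim V\geq\dim M-d=n+f+\beta(V).
\]
By Theorem~\ref{thm:cone}, $M$ contains all the curves \eqref{eq:cross}. For
generic $z_l$ and $p_i$, the components of such a curve $C^\times$ meet
transversally and no three have a common point.
\end{proof}

Note that $C^\times$ is connected, because $k\geq1$ or $f\geq1$, and that all
its nodes lie in the chart $\cc^2$. If a set of nodes $\bT$ is a spanning tree
of the dual graph of $C^\times$, then a general member of $B(C^\times,\bT)$
belongs to $\MM_0^\circ$, and its nodes also lie in $\cc^2$.

\subsection{Nodes of rational curves}\label{sec:rational}
We use the following theorem of Harris, see \cite[Chapter~III, \S1]{ACGH}.

\begin{upt}
Let $X\subset\pp^r$ be a reduced irreducible complex projective curve. As a
hyperplane varies in a non-empty Zariski open set of hyperplanes transverse to
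$X$, the monodromy acts on its points of intersection with $X$ as the full
symmetric group.
\end{upt}

The theorem is usually stated for non-degenerate $X$. One reduces to that case
by passing to the linear span of $X$.

\begin{lem}\label{lem:rational}
The variety $\MM^\circ_0$ is non-empty and irreducible, and its monodromy
realizes every permutation of the $g_{\max}$ nodes of a curve in it.
\end{lem}

\begin{proof}
A map $\pp^1\to\FF_k$ of class $L$ has the form
\[
z=b/a,\qquad w=u/h,\qquad h=a^ke,
\]
where $a,b,e,u$ are binary forms of degrees $d,d,f,n$, and neither $a,b$ nor
$e,u$ have a common zero. The tuples for which the map is birational onto a
nodal curve form a Zariski open subset of a vector space, and this subset maps
onto $\MM_0^\circ$. By the end of \S\ref{sec:nodal} it is non-empty, and for a
generic tuple all nodes lie in $\cc^2$. In particular, $\MM^\circ_0$ is
irreducible.

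For the monodromy we may assume that $g_{\max}\geq2$, so that $d\geq2$. If
$k=0$ we may also assume that $f\geq d$, by exchanging the rulings. Then
$n\geq3$, since otherwise $(k,d,f)$ would be $(1,2,0)$ or $(0,2,2)$, where
$g_{\max}\leq1$.

Fix generic $a,b,e$, and let $u$ vary in the space $H$ of forms of degree $n$.
The covering $z:\pp^1\to\pp^1$ is simply branched, so its monodromy group is
the symmetric group on $d$ letters, which is doubly transitive. Hence the
curve of unordered pairs
\[
\Gamma=\bigl\{\{s,t\}\ :\ s\neq t,\ \ z(s)=z(t)\neq\infty,\ \
h(s)\neq0,\ \ h(t)\neq0\bigr\}
\]
is irreducible. Send $\{s,t\}$ to the linear functional
$u\mapsto(u/h)(s)-(u/h)(t)$. Since $n\geq3$, the evaluations at any four
distinct points are linearly independent on $H$. So we obtain an injective
morphism $\varphi$ from $\Gamma$ to the projective space of lines in $H^*$.
Let $X$ be the closure of its image.

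A generic $u\in H$ defines a hyperplane which meets $X$ transversally, and only
in points of $\varphi(\Gamma)$. These points correspond to the pairs
$\{s,t\}\in\Gamma$ with $w(s)=w(t)$, that is, to the nodes of the rational
curve given by $(a,b,e,u)$. By the uniform position theorem, varying $u$ alone
produces every permutation of these nodes.
\end{proof}

\subsection{Irreducibility}

\begin{proof}[Proof of Theorem~1]
Consider the pairs $(C,\bS)$ in which $C\in\MM_0^\circ$ and $\bS$ is a set of
$g$ nodes of $C$. By Lemma~\ref{lem:rational} they form a non-empty connected
covering space of $\MM^\circ_0$. Each pair defines a branch $B(C,\bS)$ of
$\MM_g$. The component containing this branch is a locally constant function
of the pair, because the same functions $\tau_x$ serve for all nearby curves.
Hence all these branches lie in one component $M_0$.

Now let $M$ be any component of $\MM_g$. By Theorem~\ref{thm:deg} it contains a
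curve $C^\times$, and so a branch $B(C^\times,\bS^\times)$. The nodes of
$\bS^\times$ connect all components of $C^\times$, so $\bS^\times$ contains a
spanning tree $\bT$. A general member $C$ of
$B(C^\times,\bT)\subset B(C^\times,\bS^\times)$ lies in $M\cap\MM_0^\circ$.
Therefore $M$ contains a branch $B(C,\bS)$ with $|\bS|=g$, and $M=M_0$.
\end{proof}

\end{document}
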